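\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ho}{\mathcal{H}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\Sg}{\mathcal{S}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\MCG}{\mathrm{MCG}}

\begin{document}

\title{Which continua are limit sets of Teichm\"uller\\ geodesics in the HHS boundary?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a closed surface of genus $g$, we prove that every continuum in $\R^n$ is homeomorphic to the limit set of a Teichm\"uller ray in the hierarchically hyperbolic space boundary if and only if $n\le\lfloor 3g/2\rfloor-1$, and that the largest dimension of a limit set is $3g-4$. Up to the choice of ending laminations, we list all limit sets in genus two and, in every genus, all limit sets of rays with a vertical cylinder and all limits of convergent rays.
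\end{abstract}

\section{Introduction}

Let $S$ be a closed, connected, orientable surface of genus $g\ge2$. With the Teichm\"uller metric, its Teichm\"uller space $\T(S)$ is a hierarchically hyperbolic space (HHS) \cite{BHS}, so it has the boundary $\partial\T(S)$ of Durham, Hagen, and Sisto \cite{DHS}. This boundary is a union of simplices. A vertex is either an ending lamination on a non-annular subsurface or the point $\omega_\alpha$ at infinity of the horoball of a curve $\alpha$. Vertices with disjoint supports span a simplex. For a nonzero, nonnegative combination $v$ of such vertices, $[v]$ denotes its multiple with coefficient sum $1$.

Durham, Hagen, and Sisto asked what the limit sets of Teichm\"uller rays in $\partial\T(S)$ are. Mousley \cite{Mou} showed that in genus $3$ the closure of any path $\R\to\bigtriangleup^2$ occurs, in a $2$-simplex spanned by laminations on three disjoint tori. Such a closure has a dense path component, whereas a limit set need only be a \emph{continuum}, that is, nonempty, compact and connected. Our first theorem allows any continuum, any genus, any subsurfaces, and one additional vertex.

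\begin{theorem}\label{thm:main}
Let $Y_1,\dots,Y_k$, $k\ge1$, be disjoint, proper, non-annular subsurfaces of $S$. Let $B$ be the set of their boundary curves and put $\omega_B=[\sum_{\beta\in B}\omega_\beta]$. For every continuum $K$ in the standard simplex $\bigtriangleup^k$, there are ending laminations $\lambda_i$ on $Y_i$ and a Teichm\"uller ray with limit set
\[\{c_0\omega_B+c_1\lambda_1+\dots+c_k\lambda_k:(c_0,\dots,c_k)\in K\}.\]
\end{theorem}

The largest simplices of $\partial\T(S)$ have dimension $3g-4$, so one might expect every continuum in $\R^{3g-4}$ to occur. This is true only in genus two. Theorem \ref{thm:main} already gives the best result of this kind, although some limit sets do have full dimension.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item Every continuum in $\R^n$ is homeomorphic to the limit set of a Teichm\"uller ray in $\partial\T(S)$ if and only if $n\le\lfloor3g/2\rfloor-1$.
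\item The largest topological dimension of such a limit set is $3g-4$.
\end{enumerate}
\end{theorem}

A vertical cylinder imposes a speed limit. For a non-annular subsurface $Y$, let
\[D_Y(T)=\max\{d_Y(\alpha,\beta):\alpha,\beta\text{ curves in }Y,\ i(\alpha,\beta)\le e^T\},\qquad \kappa(Y)=\lim_{T\to\infty}\frac{D_Y(T)}{T}.\]
The limit exists and lies in $(0,\infty)$ by Lemma \ref{lem:fast}. It is an intersection number version of the optimal Lipschitz constant studied in \cite{GHKL}.

\begin{theorem}\label{thm:cyl}
Let $A$ be a nonempty multicurve, and let $Y_1,\dots,Y_k$, $k\ge0$, be disjoint non-annular subsurfaces of $S\setminus A$. Consider the rays whose vertical foliation consists of cylinders with cores $A$ and of minimal components filling the $Y_i$. Up to the choice of ending laminations $\lambda_i$ on $Y_i$, their limit sets are exactly the sets
\[\Big\{\Big[2\sum_{\alpha\in A}\omega_\alpha+\sum_iy_i\lambda_i\Big]:y\in K\Big\},\qquad K\text{ a continuum in }\prod_i[0,\kappa(Y_i)].\]
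\end{theorem}

\begin{theorem}\label{thm:points}
Let $p=\sum_ic_i\lambda_i+\sum_{\gamma\in\Omega}c_\gamma\omega_\gamma\in\partial\T(S)$, where $\lambda_i$ is an ending lamination on $Y_i$, $\Omega$ is a multicurve, and all coefficients are positive. Up to the choice of the $\lambda_i$, some ray converges to $p$ if and only if the $c_\gamma$ have a common value $c$ and one of the following holds:
\begin{itemize}
\item[(a)] $\Omega$ is empty;
\item[(b)] $2c_i\le\kappa(Y_i)c$ for all $i$;
\item[(c)] each $Y_i$ is a component of $S\setminus\Omega$, and each curve of $\Omega$ borders a component of $S\setminus\Omega$ that is not a pair of pants.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:list}
Up to the choice of ending laminations:
\begin{enumerate}
\item the limit sets involving no horoball point are exactly the continua in simplices spanned by ending laminations;
\item in genus two, the limit sets are exactly the points of $\partial\C(S)$ and the sets in Theorems \ref{thm:main} and \ref{thm:cyl}.
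\end{enumerate}
\end{corollary}

For $g\ge3$ we do not list all limit sets. The remaining case is that of rays with no vertical cylinder whose minimal components have at least two boundary curves. For these rays, Proposition \ref{prop:form} computes the limit set from the vertical foliation and Proposition \ref{prop:arc} restricts it.

The same question has a longer history in Thurston's compactification. There, rays with uniquely ergodic vertical foliation converge \cite{Masur}, and Lenzhen \cite{Len} found a ray that does not. Intervals, circles and simplices were later obtained as limit sets \cite{LLR,CMW,BLMR,LMR}. For $\partial\T(S)$, it was observed in \cite{DHS} that the coefficients of a limit point are governed by relative rates of progress in subsurfaces. Mousley controlled these rates by continued fractions, and bounded the progress in the horoballs of her boundary curves by $\log t$. We follow her plan of changing the rates slowly.

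\medskip
\noindent\textbf{Strategy for proving Theorems \ref{thm:main} and \ref{thm:sharp}:}
In place of continued fractions we use a semigroup of mapping classes in which time and curve graph progress are both almost additive. Inserting large Dehn twists slows the progress as much as we like, even to the logarithmic speed of the horoballs. This brings the horoball vertices into play. In the other direction, a linear dependence argument shows that two boundary curves cannot go down their horoballs steadily at different rates. A limit set that sees two different rates must therefore contain an arc.

\medskip
Section \ref{sec:back} collects background. Section \ref{sec:form} computes the limit set of an arbitrary ray. The constructions are in Section \ref{sec:build} and the restrictions are in Section \ref{sec:restrict}.

\section{Background}\label{sec:back}

\noindent\textbf{Notation:} We write $f\lesssim h$ if $f\le Ch$ for a constant $C$, and $f\asymp h$ if also $h\lesssim f$. Constants, including those in $O(\cdot)$, may depend on the surface, on fixed auxiliary choices, and on the ray when one is given.

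\subsection{Curve graphs and laminations}

A \emph{non-annular subsurface} $Y$ is a connected essential subsurface of complexity $\xi(Y)=3\,\mathrm{genus}(Y)-3+|\pi_0(\partial Y)|\ge1$. Its curve graph $\C(Y)$ is hyperbolic, and $d_Y(\alpha,\beta)\lesssim1+\log^+i(\alpha,\beta)$ \cite{MM1}. A \emph{domain} is a non-annular subsurface or an annulus. We use subsurface projections and the bounded geodesic image theorem \cite{MM2}.

Let $\ML(Y)$ be the space of measured laminations in the interior of $Y$; see \cite{FLP}. Fix a finite set $\mu$ of curves filling $Y$, and put $|\eta|=\sum_{\alpha\in\mu}i(\eta,\alpha)$. Compactness of the unit sphere gives $i(\eta,\zeta)\lesssim|\eta||\zeta|$. It also gives $i(\cdot,\zeta)+i(\cdot,\zeta')\asymp|\cdot|$ whenever $\zeta$ and $\zeta'$ jointly fill $Y$.

A lamination is \emph{arational} if it meets every curve of $Y$. By Klarreich \cite{Kla}, $\partial\C(Y)$ is the set of supports of arational laminations, called \emph{ending laminations}. Moreover, if $\nu$ is arational and $i(\alpha_n,\nu)\to0$, then the curves $\alpha_n$ converge to the support of $\nu$.

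\subsection{Extremal length and Teichm\"uller geodesics}

A ray $(X_t)_{t\ge0}$ is obtained from a quadratic differential $q_0$ by applying $\mathrm{diag}(e^t,e^{-t})$, which gives differentials $q_t$. Let $\nu$ and $\nu^h$ be the vertical and horizontal foliations of $q_0$. Every measured lamination on $S$ occurs as $\nu$ \cite{HM}, and every jointly filling pair occurs as $(\nu,\nu^h)$, also on punctured surfaces \cite{GM}. Flat lengths satisfy
\begin{equation}\label{eq:flat}
\ell_{q_t}(\delta)\asymp e^ti(\delta,\nu)+e^{-t}i(\delta,\nu^h),\qquad \ell_{q_t}(\delta)^2\lesssim\Ext_t(\delta).
\end{equation}

The projections $\pi_V(X)$ are defined using a short marking on $X$, as in \cite[\S2.3]{Mou}. Its base curves have uniformly bounded extremal length, and they include every sufficiently short curve. We use four known results.

\begin{theorem}[{Minsky \cite[Theorems 4.5, 4.6]{Min}, Rafi \cite[Lemma 3.6]{R1}}]\label{thm:mod}
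Let $\beta$ have flat length $\ell$ for a quadratic differential on $X$, and let $m\ge0$ be the modulus of its flat cylinder. Let $r^\pm$ be the widths of its two expanding annuli, the largest embedded collars on the two sides of that cylinder. If $M=m+\log^+(r^+/\ell)+\log^+(r^-/\ell)$ is large enough, then $1/\Ext_X(\beta)\asymp M$.
\end{theorem}

\begin{theorem}[{Choi, Rafi, Series \cite[Theorem 5.13]{CRS}, with \cite{Maskit}}]\label{thm:twist}
If $i(\beta,\nu)=0$ and $\Ext_t(\beta)$ is small enough, then the annular distance satisfies $d_\beta(\nu^h,X_t)\lesssim1/\Ext_t(\beta)$.
\end{theorem}

\begin{theorem}[{Rafi \cite[Theorem B]{R2}}]\label{thm:back}
For non-annular $Y$, the map $t\mapsto\pi_Y(X_t)$ is an unparameterized quasi-geodesic. Hence $d_Y(X_r,X_t)=d_Y(X_r,X_s)+d_Y(X_s,X_t)+O(1)$ for $r\le s\le t$.
\end{theorem}

This map is also coarsely Lipschitz.

\begin{theorem}[{Masur, Minsky \cite[Lemma 5.1]{MM1}}]\label{thm:wide}
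A unit area quadratic differential on a punctured surface of positive complexity contains an essential annulus of definite width. Hence the curves of flat length at most $E$ form a set whose diameter in the curve graph is bounded in terms of $E$.
\end{theorem}

In complexity one, the flat cylinder of a shortest curve is such an annulus.

\subsection{The HHS boundary}

The horoball $\Ho_\alpha$ has vertex set $\C(\alpha)\times\mathbb{Z}_{\ge0}$. It has vertical edges, and horizontal edges at height $n$ between points at distance at most $e^n$ in $\C(\alpha)$. A point $X$ projects to $\pi_\alpha(X)$ at height $\log^+(1/\Ext_X(\alpha))+O(1)$. For a domain $V$, let $\bar d_V$ be the distance between projections to $\C(V)$ if $V$ is non-annular, and to the horoball if $V$ is an annulus.

The inequality $i(\alpha,\beta)^2\le\Ext_X(\alpha)\Ext_X(\beta)$ has the following standard consequence.
\begin{itemize}
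\item[$(*)$] If $\Ext_X(\delta)\le E$ and $\delta$ has nonempty projection to $V$, then $d_V(\delta,X)$ is bounded in terms of $E$. If $V$ is an annulus, so is the height of $X$ in its horoball.
\end{itemize}

A point of $\partial\T(S)$ is a convex combination $\sum c_V\lambda_V$, over disjoint domains, of boundary points of these hyperbolic spaces. Each simplex carries its usual topology. We use the convergence criterion of \cite[\S2.4]{Mou}: a sequence $X_n$ converges to $\sum c_V\lambda_V$ if and only if
\begin{enumerate}
\item the projections of $X_n$ converge to $\lambda_V$ whenever $c_V>0$, and
\item $\bar d_V(X_0,X_n)\big/\sum_{c_W>0}\bar d_W(X_0,X_n)\to c_V$ for each domain $V$.
\end{enumerate}
The \emph{limit set} of a ray is the set of limits of sequences $X_{t_n}$ with $t_n\to\infty$.

\begin{remark}
In condition 2 the domain $V$ is fixed. The basic neighborhoods in \cite{DHS} are phrased with one bound for all $V$ disjoint from the support. Requiring this uniformity can only remove points from a limit set. By Lemma \ref{lem:other}, it removes no point at which every minimal component of $\nu$ has positive coefficient. So the following hold under either convention: the constructions in Theorems \ref{thm:main} and \ref{thm:cyl} for $K$ in the interior of the simplex or box, the ``if'' half of Theorem \ref{thm:sharp}(1), and Theorem \ref{thm:sharp}(2).
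\end{remark}

\section{Form of accumulation points of Teichm\"uller geodesics}\label{sec:form}

Fix a ray. Its vertical foliation $\nu$ consists of cylinders, whose cores form a multicurve $A$, and of arational laminations $\nu_1,\dots,\nu_k$ on disjoint non-annular subsurfaces $Y_1,\dots,Y_k$. Let $\lambda_i$ be the support of $\nu_i$, and let $B$ be the set of boundary curves of the $Y_i$ that are not in $A$. For $\eta\in\ML(Y_i)$ put
\[N_t(\eta)=e^ti(\eta,\nu_i)+e^{-t}|\eta|.\]
Since $\nu$ and $\nu^h$ jointly fill, (\ref{eq:flat}) gives $\ell_{q_t}(\delta)\asymp N_t(\delta)$ for curves $\delta$ in $Y_i$ and $t\ge0$.

It is convenient to multiply the lengths of $q_t$ by $e^t$. This gives the metric $\sigma_t=e^{4t}dx^2+dy^2$, in which vertical segments have constant length.

Cutting along the geodesic representatives of $\partial Y_i$ realizes $Y_i$ as a flat surface with vertical geodesic boundary. We call its boundary components \emph{sides}. Let $a$ be an essential simple arc in this surface, taken up to homotopies that slide the endpoints along the boundary. Let $\ell(a)$ be its least $q_0$-length and $x(a)$ its least horizontal length $\int|dx|$. We have $x(a)>0$ because $\nu_i$ fills $Y_i$. A $q_0$-geodesic representative realizes both minima, so the least $\sigma_t$-length of $a$ is comparable to $\ell(a)+e^{2t}x(a)$.

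For a side $b$, define
\[\rho_b(t)=\min_a\log\big(\ell(a)+e^{2t}x(a)\big),\]
where the minimum is over arcs starting on $b$. For $\beta\in B$, let $\rho_\beta$ be the maximum of $\rho_b$ over the one or two sides homotopic to $\beta$. These functions are nondecreasing and $2$-Lipschitz. They tend to infinity, since only finitely many arcs have $\ell(a)$ below a given bound.

The next lemma refines the upper bound of \cite[Lemma 3.4]{Mou}, and uses the same tools.

\begin{lemma}\label{lem:horo}
The curves of $A\cup B$ have extremal length tending to $0$. For $\alpha\in A$, $\beta\in B$ and large $t$,
\[\bar d_\alpha(X_0,X_t)=2t+O(1),\qquad \bar d_\beta(X_0,X_t)=\log\rho_\beta(t)+O(1)\le\log t+O(1).\]
\end{lemma}

\begin{proof}
We apply Theorem \ref{thm:mod} in the metric $\sigma_t$, where these curves have constant length. The cylinder of $\alpha$ has modulus $\asymp e^{2t}$, and its expanding annuli have width $\lesssim e^{2t}$. So $1/\Ext_t(\alpha)\asymp e^{2t}$.

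The curve $\beta$ has no flat cylinder. A collar of a side $b$ stays embedded until it contains an essential arc starting on $b$. An arc from $b$ to another side can be doubled around that side to give an essential arc from $b$ to $b$. So the expanding annulus at $b$ has width $\asymp e^{\rho_b(t)}$.

Suppose instead that $\beta$ faces a component of $S\setminus(A\cup B)$ other than the $Y_i$. That component is carried by vertical saddle connections, so it contains an essential arc from $\beta$ to $\beta$ of bounded $\sigma_t$-length. The corresponding expanding annulus has bounded width. Hence $1/\Ext_t(\beta)\asymp\rho_\beta(t)$.

In both cases, let $n$ be the height of $X_t$ in the horoball. By Theorem \ref{thm:twist}, the horizontal displacement from $X_0$ is $\lesssim e^n$. So the horoball distance is $n+O(1)$.
\end{proof}

For large $t$, the curves of $\partial Y_i$ are base curves of the short marking. So some base curve $\alpha^i_t$ is an essential curve of $Y_i$. By (\ref{eq:flat}),
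\begin{equation}\label{eq:short}
N_t(\alpha^i_t)\lesssim1,\qquad d_{Y_i}(\alpha^i_t,X_t)=O(1).
\end{equation}

\begin{lemma}\label{lem:other}
We have $\pi_{Y_i}(X_t)\to\lambda_i$. If $V$ is neither some $Y_i$ nor an annulus about a curve of $A\cup B$, then $\bar d_V(X_0,X_t)$ is bounded. The bound is uniform over those $V$ that are not nested in any $Y_i$.
\end{lemma}

\begin{proof}
By (\ref{eq:short}), $i(\alpha^i_t,\nu_i)\to0$, which gives the first claim. Let $V$ be properly nested in $Y_i$. For large $s$ and $t$, geodesics from $\alpha^i_s$ to $\alpha^i_t$ in $\C(Y_i)$ are far from $\partial V$. The bounded geodesic image theorem and $(*)$ then bound $\bar d_V(X_s,X_t)$.

Choose a finite set of curves that contains $A\cup B$ and fills each component of $S\setminus(A\cup B)$ other than the $Y_i$ and the pairs of pants. Every remaining $V$ is cut by one of these curves $\delta$, and $i(\delta,\nu)=0$. By $(*)$ it suffices to bound $\Ext_t(\delta)$.

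The curve $\delta$ has a geodesic representative in the union $\Gamma$ of the vertical saddle connections. For small $\epsilon$, the $\epsilon$-neighborhood of $\Gamma$ in $\sigma_t$ is a regular neighborhood. Its isometry type is determined by the lengths of the edges and the angles between them, so it does not depend on $t$. It therefore contains an annulus with core $\delta$ and fixed modulus.
\end{proof}

Define
\[v(t)=\sum_id_{Y_i}(X_0,X_t)\,\lambda_i+\sum_{\gamma\in A\cup B}\bar d_\gamma(X_0,X_t)\,\omega_\gamma,\]
and let $|v|$ denote the sum of the coefficients. By Theorem \ref{thm:back} and Lemma \ref{lem:horo}, each coefficient is within $O(1)$ of a continuous, increasing, unbounded function. Lemmas \ref{lem:horo} and \ref{lem:other} and the convergence criterion now give the following.

\begin{proposition}\label{prop:form}
The limit set of the ray is the set of accumulation points of $[v(t)]$ as $t\to\infty$. It is a continuum in the simplex spanned by the $\lambda_i$ and the $\omega_\gamma$, $\gamma\in A\cup B$.
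\end{proposition}

We finish the section with two estimates for $\rho_b$.

\begin{lemma}\label{lem:surgery}
Let $b$ be a side of $Y_i$. Then
\[\rho_b(t)\ge t+\min_\delta\log N_t(\delta)-O(1),\]
where $\delta$ ranges over the curves of $Y_i$. If $\xi(Y_i)=1$, the two sides agree up to $O(1)$.
\end{lemma}

\begin{proof}
Given an arc $a$, take a regular neighborhood of the union of $a$ and the sides it meets. Some boundary component $\delta$ of this neighborhood is an essential curve of $Y_i$. It satisfies
\begin{equation}\label{eq:surgery}
|\delta|\lesssim\ell(a),\qquad i(\delta,\nu_i)\le2x(a).
\end{equation}
Since $e^tN_t(\delta)=|\delta|+e^{2t}i(\delta,\nu_i)$, the inequality follows.

If $\xi(Y_i)=1$, model $Y_i$ as a punctured flat torus or pillowcase, on which curves and laminations are straight. Given $\delta$, the arc $a$ from $b$ with the same slope has $\ell(a)\lesssim|\delta|$ and $x(a)\le i(\delta,\nu_i)$. This gives the reverse inequality.
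\end{proof}

\begin{lemma}\label{lem:progress}
If $s$ and $d_{Y_i}(X_s,X_t)$ are large enough and $s<t$, then $\rho_b(t)\ge s$ for every side $b$ of $Y_i$.
\end{lemma}

\begin{proof}
Otherwise some arc has $\ell(a)\le e^s$ and $x(a)\le e^{s-2t}\le e^{-t}$. The curve $\delta$ from (\ref{eq:surgery}) then has $N_s(\delta)\lesssim1$ and $N_t(\delta)\lesssim1$.

Fix $\zeta\in\ML(Y_i)$ that jointly fills with $\nu_i$. On $Y_i$, viewed as a punctured surface, consider the differential with foliations $e^u\nu_i$ and $e^{-u}\zeta$, where $u\ge0$. Its area is independent of $u$, and its length function is comparable to $N_u$. By Theorem \ref{thm:wide} and (\ref{eq:short}), both $d_{Y_i}(\delta,X_s)$ and $d_{Y_i}(\delta,X_t)$ are bounded, a contradiction.
\end{proof}

\section{Teichm\"uller geodesics with prescribed limit sets}\label{sec:build}

We first work in a single non-annular subsurface $Y$. For $\psi$ in its mapping class group $\MCG(Y)$, put
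\[\|\psi\|=\log\sum_{\alpha,\alpha'\in\mu}i(\alpha,\psi\alpha').\]
Then $\|\psi^{-1}\|=\|\psi\|\ge0$ and $|\psi\eta|\lesssim e^{\|\psi\|}|\eta|$. Hence $\|\psi\psi'\|\le\|\psi\|+\|\psi'\|+O(1)$.

The quantity $\|\psi\|$ will measure time along the ray. The powers of a fixed Dehn twist move $\mu$ a bounded distance in $\C(Y)$, and the $N$th power has norm $\log N+O(1)$. We use these to wait, and the mapping classes of the next lemma to advance.

\begin{lemma}\label{lem:fast}
The limit $\kappa=\kappa(Y)$ exists and lies in $(0,\infty)$. For every $m\ge0$ there is $\varphi\in\MCG(Y)$ with
\[d_Y(\mu,\varphi\mu)=m+O(1),\qquad\|\varphi\|\le m/\kappa+O(1).\]
\end{lemma}

\begin{proof}
Suppose $\alpha$ and $\beta$ fill $Y$ and $i(\alpha,\beta)\le e^{T+T'}$. Consider the unit area differential with foliations $e^{-T}\alpha$ and $e^T\beta/i(\alpha,\beta)$. It has a curve $\gamma$ of bounded flat length. So $i(\alpha,\gamma)\le e^{T+c}$ and $i(\gamma,\beta)\le e^{T'+c}$ for a constant $c$. Curves that do not fill are at distance at most $2$. Thus, for $c$ large, the nondecreasing function $D(T)=D_Y(T+2c)$ is subadditive.

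By Fekete's lemma, $\kappa$ exists, is finite, and satisfies $D(T)\ge\kappa T$. It is positive because a pseudo-Anosov map has positive translation length in $\C(Y)$ \cite{MM1}, while the norms of its powers grow at most linearly.

Let $T\ge0$ be the least integer with $D(T)\ge m$. Then $T\le m/\kappa+1$ and $D(T)\le m+D(1)$. So there are curves with $d_Y(\alpha,\beta)=m+O(1)$ and $i(\alpha,\beta)\lesssim e^{m/\kappa}$. If they do not fill, take $\varphi=1$. Otherwise put them in minimal position.

Let $G$ be the graph made of $\alpha$ and one arc of $\beta\setminus\alpha$ from each parallelism class. It has boundedly many edges, and its complementary regions are discs and peripheral annuli. So there are finitely many possible pairs $(G,\alpha)$ up to $\MCG(Y)$. Hence there is $\psi\in\MCG(Y)$ such that the curves of $\psi\mu$ meet $\alpha$ boundedly often and are homotopic to edge paths of bounded combinatorial length in $G$. Such a path visits each point of $\alpha\cap\beta$ boundedly often.

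Choose $\psi'$ in the same way with $\alpha$ and $\beta$ exchanged. Two closed paths in $\alpha\cup\beta$ can be perturbed so that they cross only near $\alpha\cap\beta$. Therefore $i(\psi\mu,\psi'\mu)\lesssim i(\alpha,\beta)$, and $\varphi=\psi^{-1}\psi'$ works.
\end{proof}

The next lemma lets us concatenate arbitrary mapping classes with bounded loss. The idea of correcting by elements of a finite set is that of Abels, Margulis, and Soifer \cite{AMS} for linear groups, and of Yang's extension lemma \cite{Yang} for groups with contracting elements.

\begin{lemma}\label{lem:semigroup}
There are closed cones $U^\pm\subset\ML(Y)\setminus\{0\}$ and a finite set $F\subset\MCG(Y)$ such that the following hold for the semigroup
\[\Sg=\{h\in\MCG(Y):hU^+\subset U^+,\ h^{-1}U^-\subset U^-\}.\]
\begin{enumerate}
\item For unit $\zeta^\pm\in U^\pm$ and all $\eta$, we have $i(\eta,\zeta^+)+i(\eta,\zeta^-)\asymp|\eta|$.
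\item For $h\in\Sg$ and unit $\zeta^\pm\in U^\pm$, we have $|h\zeta^+|\asymp|h^{-1}\zeta^-|\asymp e^{\|h\|}$. Consequently $\|hh'\|=\|h\|+\|h'\|+O(1)$ for $h,h'\in\Sg$.
\item If $\|\psi\|$ is large enough, then $f\psi f'\in\Sg$ for some $f,f'\in F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta^\pm$ be the invariant laminations of a pseudo-Anosov map. They are arational and uniquely ergodic, so only multiples of $\theta^\pm$ have zero intersection with $\theta^\pm$. Let $U^\pm$ be small closed conical neighborhoods of $\theta^\pm$. Then 1 holds by compactness. In particular, $i(\zeta^+,\zeta^-)\asymp|\zeta^+||\zeta^-|$ on $U^+\times U^-$.

\smallskip
\noindent\textbf{Proof of 2:} For unit $\zeta^\pm\in U^\pm$,
\[|h\zeta^+|\asymp i(h\zeta^+,\zeta^-)=i(\zeta^+,h^{-1}\zeta^-)\asymp|h^{-1}\zeta^-|.\]
So all of these quantities are comparable to one number $E$, and $E\lesssim e^{\|h\|}$. Fix $\zeta\in U^-$ that is not a multiple of $\theta^-$. Then $\zeta$ and $\theta^-$ jointly fill. For $\alpha\in\mu$ we get
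\[|h\alpha|\asymp i(\alpha,h^{-1}\zeta)+i(\alpha,h^{-1}\theta^-)\lesssim E.\]
Hence $e^{\|h\|}\lesssim E$.

\smallskip
\noindent\textbf{Proof of 3:} By compactness, there are $\epsilon>0$ and open conical neighborhoods $V^\pm\subset U^\pm$ of $\theta^\pm$ with the following property: if $\eta\in V^\pm$ and $i(\zeta,\eta)<\epsilon|\zeta||\eta|$, then $\zeta\in U^\pm$. The action of $\MCG(Y)$ on projective laminations is minimal. So there is a finite symmetric set $F$ such that every nonzero lamination is sent into $V^+$ by some element of $F$, and into $V^-$ by some element of $F$.

Choose $\alpha,\alpha'\in\mu$ with $i(\alpha,\psi\alpha')\asymp e^{\|\psi\|}$. Then choose $f,f'\in F$ with
\[\eta^+=f\psi\alpha'\in V^+,\qquad\eta^-=f'^{-1}\psi^{-1}\alpha\in V^-.\]
Put $h=f\psi f'$. We have $|\eta^\pm|\asymp e^{\|\psi\|}$, while $h^{-1}\eta^+=f'^{-1}\alpha'$ and $h\eta^-=f\alpha$ have bounded norm. For unit $\zeta\in U^+$ it follows that
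\[i(h\zeta,\eta^+)=i(\zeta,h^{-1}\eta^+)\lesssim1,\qquad|h\zeta|\gtrsim i(h\zeta,h\eta^-)=i(\zeta,\eta^-)\asymp e^{\|\psi\|}.\]
Thus $i(h\zeta,\eta^+)\lesssim e^{-2\|\psi\|}|h\zeta||\eta^+|$, and $h\zeta\in U^+$ once $\|\psi\|$ is large. The inclusion $h^{-1}U^-\subset U^-$ is proved in the same way.
\end{proof}

\begin{proposition}\label{prop:prescribe}
Let $0=T_0<T_1<\cdots$ with $T_n-T_{n-1}\to\infty$, and let $0\le m_n\le\kappa(Y)(T_n-T_{n-1})$. There is an arational $\nu_Y\in\ML(Y)$ such that, for every ray having $\nu_Y$ as a component of its vertical foliation and every side $b$ of $Y$:
\begin{enumerate}
\item $d_Y(X_0,X_{T_n})=m_1+\dots+m_n+O(n)$;
\item $\rho_b(T_n)\ge T_n-O(n)$;
\item if $\xi(Y)=1$ and $m_n=0$, then $\rho_b(t)=T_{n-1}+O(n)$ for $T_{n-1}\le t\le\frac12(T_{n-1}+T_n)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $\psi\in\MCG(Y)$, let $\hat\psi\in\Sg$ be the element $f\psi f'$ of Lemma \ref{lem:semigroup}, or the identity if $\|\psi\|$ is too small. Passing from $\psi$ to $\hat\psi$ changes $\|\psi\|$ and $d_Y(\mu,\psi\mu)$ by $O(1)$.

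Let $\varphi_n$ be given by Lemma \ref{lem:fast} for $m_n$, with $\varphi_n=1$ if $m_n=0$. Fix a curve $\delta$. Let $\psi_n$ be a power of the twist about $\delta$ with $\|\varphi_n\|+\|\psi_n\|=T_n-T_{n-1}+O(1)$. Put
\[h_n=\hat\varphi_n\hat\psi_n,\qquad w_n=h_1\cdots h_n,\qquad t_n=\|w_n\|.\]
Then $d_Y(\mu,h_n\mu)=m_n+O(1)$. By Lemma \ref{lem:semigroup}, $t_n-t_{n-1}=T_n-T_{n-1}+O(1)$, so $t_n=T_n+O(n)$ and $t_n$ eventually increases to infinity.

The cones $w_nU^+$ are nested. Let $\nu_Y$ be a unit lamination in their intersection, and use it to define $N_t$. Fix a unit $\zeta\in U^-$. Then $w_n^{-1}\nu_Y\in U^+$ has norm $\asymp e^{-t_n}$, and $w_n^{-1}\zeta\in U^-$ has norm $\asymp e^{t_n}$. Applying part 1 of Lemma \ref{lem:semigroup} to this pair, and then to the pair $\nu_Y,\zeta$, gives
\begin{equation}\label{eq:key}
|w_n^{-1}\eta|\asymp e^{t_n}i(\eta,\nu_Y)+e^{-t_n}i(\eta,\zeta)\asymp N_{t_n}(\eta)\qquad\text{for all }\eta\in\ML(Y).
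\end{equation}
In particular, $N_{t_n}\gtrsim1$ on curves. A curve disjoint from $\nu_Y$ would have $N_{t_n}\to0$, so $\nu_Y$ is arational.

Now take a ray as in the statement. By (\ref{eq:short}) and (\ref{eq:key}), $d_Y(X_{t_n},w_n\mu)=O(1)$. So $d_Y(X_{t_{n-1}},X_{t_n})=m_n+O(1)$, and Theorem \ref{thm:back} gives
\[d_Y(X_0,X_{t_n})=m_1+\dots+m_n+O(n).\]
Lemma \ref{lem:surgery} gives $\rho_b(t_n)\ge t_n-O(1)$. Both functions of time are coarsely Lipschitz, so we may replace $t_n$ by $T_n$. This proves 1 and 2.

For 3 we may assume $n$ is large, so that $h_n=f\psi_nf'$. The curve $\delta_n=w_{n-1}f\delta$ satisfies $w_{n-1}^{-1}\delta_n=f\delta$ and $w_n^{-1}\delta_n=f'^{-1}\delta$. By (\ref{eq:key}), $|\delta_n|\lesssim e^{t_{n-1}}$ and $i(\delta_n,\nu_Y)\lesssim e^{-t_n}$. Lemma \ref{lem:surgery} now gives
\[\rho_b(t)\le\max\{t_{n-1},2t-t_n\}+O(1),\]
which is at most $T_{n-1}+O(n)$ on the stated interval. The lower bound follows from 2 and monotonicity.
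\end{proof}

We also need to approximate a continuum by a slowly moving sequence.

\begin{lemma}\label{lem:slow}
Let $P=\{u_1\ge0,\dots,u_l\ge0\}$ be a compact convex polytope, where the $u_j$ are affine and positive on the interior of $P$. For every continuum $K\subset P$, there is a sequence $z(n)$ of interior points whose accumulation set is $K$ and such that
\[|\log u_j(z(n+1))-\log u_j(z(n))|\le\frac1{2n}\qquad\text{for all }j\text{ and }n.\]
\end{lemma}

\begin{proof}
Let $O_m$ be the set of interior points at distance less than $1/m$ from $K$. It is open, and it is connected because $K$ is connected and $P$ is convex. Choose successive polygonal paths in $O_1,O_2,\dots$, so that the $m$th path passes within $1/m$ of every point of $K$ and ends in $O_{m+1}$. Their concatenation accumulates exactly on $K$.

Each path has finite length in the coordinates $\log u_j$, and $\sum1/n$ diverges. So we can traverse the whole concatenation in steps of the required size. The steps tend to zero in $P$, so the accumulation set is unchanged.
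\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Lemma \ref{lem:slow} to $K\subset\bigtriangleup^k$, with the coordinates $z_0,\dots,z_k$ as the functions $u_j$. Put
\[y_i(n)=|B|\,\frac{z_i(n)}{z_0(n)},\qquad f_i(n)=n^2y_i(n).\]
The $n$th step changes $\log y_i$ by at most $1/n$, and $e^{1/n}\le(1+1/n)^2$. Hence $f_i$ is nondecreasing, $f_i(n+1)/f_i(n)\to1$, and $f_i(n)\lesssim n^3$.

Apply Proposition \ref{prop:prescribe} in each $Y_i$, with $T_n=e^{n^2}$ for $n\ge1$ and $m_n=f_i(n)-f_i(n-1)$. Its hypothesis holds for large $n$, and we set the finitely many earlier $m_n$ to $0$. Take a ray with vertical foliation $\sum_i\nu_{Y_i}$.

For $\beta\in B$ we have $T_n-O(n)\le\rho_\beta(T_n)\le2T_n+O(1)$. So Lemma \ref{lem:horo} gives $\bar d_\beta(X_0,X_{T_n})=n^2+O(1)$, and therefore
\[v(T_n)=n^2\Big(|B|\,\omega_B+\sum_iy_i(n)\lambda_i\Big)+O(n).\]
Thus $[v(T_n)]$ is within $o(1)$ of $z_0(n)\omega_B+\sum_iz_i(n)\lambda_i$.

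The coefficients of $v$ are monotone up to $O(1)$, and $|v(T_{n+1})|/|v(T_n)|\to1$. So $[v(t)]=[v(T_n)]+o(1)$ for $T_n\le t\le T_{n+1}$. Proposition \ref{prop:form} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cyl}]
For any ray as in the statement, Lemma \ref{lem:horo} gives
\[\frac{v(t)}t=2\sum_{\alpha\in A}\omega_\alpha+\sum_i\frac{d_{Y_i}(X_0,X_t)}t\lambda_i+o(1).\]
By (\ref{eq:short}), $|\alpha^i_t|\lesssim e^t$. Hence
\[d_{Y_i}(X_0,X_t)\le D_{Y_i}(t+O(1))+O(1)=\kappa(Y_i)t+o(t).\]
The vector $(d_{Y_i}(X_0,X_t)/t)_i$ is within $o(1)$ of a continuous path. It therefore accumulates on a continuum in the box, and the limit set has the stated form.

Conversely, let $K$ be given; we may assume $k\ge1$. Apply Lemma \ref{lem:slow} to the box, with the functions $y_i$ and $\kappa(Y_i)-y_i$, to get a sequence $y(n)$. Both $n^2y_i(n)$ and $n^2(\kappa(Y_i)-y_i(n))$ are nondecreasing. So Proposition \ref{prop:prescribe} applies in $Y_i$ with $T_n=n^2$ and $m_n=n^2y_i(n)-(n-1)^2y_i(n-1)$.

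A ray with vertical foliation $\sum_{\alpha\in A}\alpha+\sum_i\nu_{Y_i}$ then has $d_{Y_i}(X_0,X_t)/t=y_i(n)+o(1)$ for $n^2\le t\le(n+1)^2$. This vector accumulates exactly on $K$.
\end{proof}

Our last construction puts different boundary curves at different depths.

\begin{proposition}\label{prop:top}
There is a ray whose limit set contains a nonempty open subset of a $(3g-4)$-simplex.
\end{proposition}

\begin{proof}
Cut $S$ along a set $B$ of separating curves into $g$ one-holed tori, $\lfloor(g-2)/2\rfloor$ four-holed spheres and, if $g$ is odd, one pair of pants. Let $Y_1,\dots,Y_k$ be the pieces of complexity one. Then $k=\lfloor3g/2\rfloor-1$ and $k+|B|=3g-3$.

Let $(x^j,y^j)$ be a sequence in which every rational point of $(0,\infty)^k\times(0,\infty)^k$ occurs infinitely often. Choose numbers $R_j$, and put $E_j=\exp(R_j\max_iy^j_i)$. In $Y_i$, apply Proposition \ref{prop:prescribe} with
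\[T_{2j-1}=\exp(R_jy^j_i),\qquad m_{2j-1}=R_jx^j_i,\qquad T_{2j}=2E_j,\qquad m_{2j}=0.\]
If the $R_j$ grow fast enough, then the hypotheses hold, $j=o(T_{2j-1})$, and $j+\sum_{l<j}m_{2l-1}=o(R_j)$.

Take a ray with vertical foliation $\sum_i\nu_{Y_i}$. The time $E_j$ lies in the first half of $[T_{2j-1},T_{2j}]$. So for each side $b$ of $Y_i$,
\[d_{Y_i}(X_0,X_{E_j})=R_jx^j_i+o(R_j),\qquad\log\rho_b(E_j)=R_jy^j_i+o(1).\]
The limit set is closed, so it contains the point
\[\Big[\sum_ix_i\lambda_i+\sum_{\beta\in B}\big(\max\{y_i:\beta\subset\partial Y_i\}\big)\,\omega_\beta\Big]\]
for all positive $x$ and $y$.

The graph dual to $B$ is a tree. Root it at the pair of pants if there is one, and anywhere otherwise. Let $Y_{i(\beta)}$ be the endpoint of the edge $\beta$ that is farther from the root. The map $\beta\mapsto i(\beta)$ is injective. On the open set where $y_i$ increases strictly away from the root, the maximum above is $y_{i(\beta)}$. So these points fill an open subset of a simplex with $3g-3$ vertices.
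\end{proof}

\section{Restrictions on limit sets}\label{sec:restrict}

We return to an arbitrary ray and the notation of Section \ref{sec:form}. The first lemma says that arcs of moderate length cannot have horizontal lengths at many widely separated scales.

\begin{lemma}\label{lem:gap}
There are constants $r$ and $C$ with the following property. If $a_0,\dots,a_r$ are essential arcs in the $Y_i$ with $\ell(a_j)\le L$, where $L\ge1$, then $x(a_{j+1})\ge x(a_j)/(CL^r)$ for some $j<r$.
\end{lemma}

\begin{proof}
Triangulate $q_0$ by saddle connections, and let $e_1,\dots,e_r$ be the horizontal lengths of the edges. A saddle connection of length $\ell$ crosses $O(\ell)$ triangles. Developing these triangles in the plane writes its horizontal length as a signed sum of $O(\ell)$ of the $e_l$.

Slide the endpoints of $a_j$ along the vertical boundary to zeros of $q_0$, and tighten. The result is a chain of saddle connections with length $O(L)$ and horizontal length $x(a_j)$. So $x(a_j)$ is an integer combination of $e_1,\dots,e_r$ with coefficients $O(L)$.

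The $r+1$ coefficient vectors are linearly dependent. Cramer's rule gives a nontrivial relation $\sum_jn_jx(a_j)=0$ with integers $n_j=O(L^r)$. All $x(a_j)$ are positive. If the conclusion failed for large $C$, the first nonzero term of this relation would outweigh the sum of the others.
\end{proof}

\begin{proposition}\label{prop:arc}
Suppose the limit set of a ray contains a point $p$ with two different positive horoball coefficients. Then the limit set contains an arc.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:horo}, $A$ is empty. So $0<p_\beta<p_{\beta'}$ for some $\beta,\beta'\in B$, where $p_\beta$ is the coefficient of $\omega_\beta$. After a bounded change, we may assume the coefficients of $v$ are continuous and strictly increasing.

Choose $t_n\to\infty$ with $[v(t_n)]\to p$, and put $R_n=|v(t_n)|$. For $s\in[1,2]$, define $t_n(s)$ by $|v(t_n(s))|=sR_n$. By monotonicity, the maps $s\mapsto v(t_n(s))/R_n$ are $1$-Lipschitz for the $\ell^1$ norm. After passing to a subsequence, they converge to a map $w$. The path $w(s)/s$ starts at $p$ and lies in the limit set. If it is not constant, its image contains an arc. So we assume $w(s)=sp$ and seek a contradiction.

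Let $r$ be as in Lemma \ref{lem:gap}. Fix $1=s_0<\dots<s_{2r+1}\le2$ with $s_{2r+1}p_\beta<p_{\beta'}$. Write $u_j=t_n(s_j)$ and $H=\rho_\beta(u_{2r+1})$. By Lemma \ref{lem:horo},
\[\rho_\beta(u_j)=e^{(s_jp_\beta+o(1))R_n},\qquad\rho_{\beta'}(u_j)=e^{(s_jp_{\beta'}+o(1))R_n}.\]
Since $\rho_{\beta'}$ is $2$-Lipschitz, $u_{j+1}-u_j\ge e^{p_{\beta'}R_n}$ for large $n$. Hence, as $n\to\infty$,
\begin{equation}\label{eq:gaps}
\frac{u_{j+1}-u_j}{H}\to\infty,\qquad\rho_\beta(u_{j+1})-\rho_\beta(u_j)\to\infty.
\end{equation}

For $0\le j\le2r$, choose a side $b$ homotopic to $\beta$ with $\rho_b(u_{j+1})=\rho_\beta(u_{j+1})$. Let $a_j$ be an arc realizing $\rho_b(u_j)$. For large $n$,
\[\ell(a_j)+e^{2u_j}x(a_j)\le e^{\rho_\beta(u_j)}\le e^H,\]
\[\ell(a_j)+e^{2u_{j+1}}x(a_j)\ge e^{\rho_\beta(u_{j+1})}\ge e^{\rho_\beta(u_j)}+1.\]
It follows that $\ell(a_j)\le e^H$ and $e^{-2u_{j+1}}\le x(a_j)\le e^{H-2u_j}$. Therefore
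\[\frac{x(a_{j+2})}{x(a_j)}\le e^{H-2(u_{j+2}-u_{j+1})}.\]
By (\ref{eq:gaps}), the right side is less than $e^{-rH}/C$ for large $n$. The arcs $a_0,a_2,\dots,a_{2r}$ then contradict Lemma \ref{lem:gap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
A simplex of $\partial\T(S)$ has at most $3g-3$ vertices. So part 2 follows from Propositions \ref{prop:form} and \ref{prop:top}.

Put $k_0=\lfloor3g/2\rfloor-1$. The proof of Proposition \ref{prop:top} exhibits $k_0$ disjoint proper non-annular subsurfaces. Every continuum in $\R^{k_0}$ embeds in the interior of $\bigtriangleup^{k_0}$, so it occurs by Theorem \ref{thm:main}.

For the converse, note that among $k$ disjoint non-annular subsurfaces at most $g$ are one-holed tori, and the others have Euler characteristic at most $-2$. Hence $k\le g+(g-2)/2$, that is, $k\le k_0$.

Let $Z$ be a limit set that contains no arc. By Proposition \ref{prop:arc}, the positive horoball coefficients at each point of $Z$ are equal. So $Z$ lies in a finite union of simplices, each spanned by the $\lambda_i$ and at most one barycenter of horoball points. These simplices have dimension at most $k_0$.

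A subset of an $m$-simplex, $m\ge1$, that contains no arc has empty interior, and hence has dimension at most $m-1$. By the sum theorem for closed sets, $\dim Z\le k_0-1$; see \cite{HW} for both facts.

Bing \cite{Bing} constructed a hereditarily indecomposable continuum of dimension $k_0$ in $\R^{k_0+1}$. It contains no arc, so it is not homeomorphic to a limit set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:points}]
We first prove sufficiency. In case (a), use Theorem \ref{thm:main}, or Proposition \ref{prop:form} if $Y_1=S$. Now let $\Omega$ be nonempty. In case (b), use Theorem \ref{thm:cyl} with $A=\Omega$. In case (c), apply Theorem \ref{thm:main} to all components of $S\setminus\Omega$ other than pairs of pants, whose boundary curves are exactly $\Omega$. Each time, $K$ is a single point.

Conversely, suppose a ray converges to $p$ and $\Omega$ is nonempty. If the ray has a vertical cylinder, Theorem \ref{thm:cyl} shows that the $c_\gamma$ are equal and that (b) holds.

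Otherwise $\Omega\subset B$, and the $c_\gamma$ are equal by Proposition \ref{prop:arc}. Each curve of $\Omega$ bounds a minimal component, so it borders a component of $S\setminus\Omega$ of positive complexity. It remains to show that $\partial Y_i\subset\Omega$ for each $Y_i$ in the support of $p$.

Let $\beta\subset\partial Y_i$ and $\gamma\in\Omega$. Take $s<t$ with $s\to\infty$ and $|v(t)|/|v(s)|\to2$. Since $c_i>0$, we have $d_{Y_i}(X_s,X_t)\to\infty$. Lemmas \ref{lem:horo} and \ref{lem:progress} give
\[\bar d_\beta(X_0,X_t)\ge\log s-O(1)\ge\bar d_\gamma(X_0,X_s)-O(1).\]
Dividing by $|v(t)|$ shows that the coefficient of $\omega_\beta$ in $p$ is at least $c/2$. So $\beta\in\Omega$, and (c) holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:list}]
Part 1 follows from Proposition \ref{prop:form} and the case $c_0=0$ of Theorem \ref{thm:main}.

For part 2, Theorem \ref{thm:cyl} covers the rays with a vertical cylinder, so let $A$ be empty. If $B$ is empty, the ray converges to a point of $\partial\C(S)$, and every such point occurs.

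Otherwise, since $g=2$, either $B$ is a single curve or the only minimal component is a four-holed sphere. In the second case, Lemma \ref{lem:surgery} shows that the functions $\rho_\beta$, $\beta\in B$, agree up to $O(1)$. In both cases the limit set is a continuum in the simplex spanned by $\omega_B$ and the $\lambda_i$. Theorem \ref{thm:main} realizes all such continua.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AMS} H. Abels, G. Margulis, and G. Soifer. Semigroups containing proximal linear maps. \emph{Israel J. Math.} 91 (1995).
\bibitem{BHS} J. Behrstock, M. Hagen, and A. Sisto. Hierarchically hyperbolic spaces I: curve complexes for cubical groups. \emph{Geom. Topol.} 21 (2017).
\bibitem{Bing} R. H. Bing. Higher-dimensional hereditarily indecomposable continua. \emph{Trans. Amer. Math. Soc.} 71 (1951), 267--273.
\bibitem{BLMR} J. Brock, C. Leininger, B. Modami, and K. Rafi. Limit sets of Teichm\"uller geodesics with minimal nonuniquely ergodic vertical foliation, II. arXiv:1601.03368.
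\bibitem{CMW} J. Chaika, H. Masur, and M. Wolf. Limits in PMF of Teichm\"uller geodesics. arXiv:1406.0564.
\bibitem{CRS} Y.-E. Choi, K. Rafi, and C. Series. Lines of minima and Teichm\"uller geodesics. \emph{Geom. Funct. Anal.} 18 (2008).
\bibitem{DHS} M. Durham, M. Hagen, and A. Sisto. Boundaries and automorphisms of hierarchically hyperbolic spaces. \emph{Geom. Topol.} 21 (2017).
\bibitem{FLP} A. Fathi, F. Laudenbach, and V. Po\'enaru. \emph{Thurston's work on surfaces}. Princeton University Press, 2012.
\bibitem{GHKL} V. Gadre, E. Hironaka, R. Kent, and C. Leininger. Lipschitz constants to curve complexes. arXiv:1212.4432.
\bibitem{GM} F. Gardiner and H. Masur. Extremal length geometry of Teichm\"uller space. \emph{Complex Variables Theory Appl.} 16 (1991).
\bibitem{HM} J. Hubbard and H. Masur. Quadratic differentials and foliations. \emph{Acta Math.} 142 (1979).
\bibitem{HW} W. Hurewicz and H. Wallman. \emph{Dimension theory}. Princeton University Press, 1941.
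\bibitem{Kla} E. Klarreich. The boundary at infinity of the curve complex and the relative Teichm\"uller space. \emph{Groups Geom. Dyn.} 16 (2022).
\bibitem{LLR} C. Leininger, A. Lenzhen, and K. Rafi. Limit sets of Teichm\"uller geodesics with minimal non-uniquely ergodic vertical foliation. arXiv:1312.2305.
\bibitem{Len} A. Lenzhen. Teichm\"uller geodesics that do not have a limit in PMF. \emph{Geom. Topol.} 12 (2008).
\bibitem{LMR} A. Lenzhen, B. Modami, and K. Rafi. Teichm\"uller geodesics with $d$-dimensional limit sets. arXiv:1608.07945.
\bibitem{Maskit} B. Maskit. Comparison of hyperbolic and extremal lengths. \emph{Ann. Acad. Sci. Fenn. Ser. A I Math.} 10 (1985).
\bibitem{Masur} H. Masur. Two boundaries of Teichm\"uller space. \emph{Duke Math. J.} 49 (1982).
\bibitem{MM1} H. Masur and Y. Minsky. Geometry of the complex of curves I: hyperbolicity. \emph{Invent. Math.} 138 (1999).
\bibitem{MM2} H. Masur and Y. Minsky. Geometry of the complex of curves II: hierarchical structure. \emph{Geom. Funct. Anal.} 10 (2000).
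\bibitem{Min} Y. Minsky. Harmonic maps, length, and energy in Teichm\"uller space. \emph{J. Differential Geom.} 35 (1992).
\bibitem{Mou} S. Mousley. Exotic limit sets of Teichm\"uller geodesics in the HHS boundary. arXiv:1704.08645.
\bibitem{R1} K. Rafi. A characterization of short curves of a Teichm\"uller geodesic. \emph{Geom. Topol.} 9 (2005).
\bibitem{R2} K. Rafi. Hyperbolicity in Teichm\"uller space. \emph{Geom. Topol.} 18 (2014).
\bibitem{Yang} W. Yang. Statistically convex-cocompact actions of groups with contracting elements. \emph{Int. Math. Res. Not.} (2019).
\end{thebibliography}

\end{document}
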